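\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\begin{document}

\title[Reflected Brownian motion in a non-convex wedge: a short proof]{A short derivation of the vector boundary value problem for reflected Brownian motion in a non-convex wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fayolle, Franceschi and Raschel showed that the Laplace transforms of the two boundary measures of a stationary reflected Brownian motion in a three-quarter plane solve a two-dimensional vector boundary value problem. We give a short and self-contained proof of this theorem, including the meromorphic continuation that its statement requires. Earlier arguments cut the wedge along its diagonal, and use the stationary density and its normal derivative on the cut. We use a smooth cutoff of fixed width instead. No density, singular limit or iterative continuation is then needed, and the result follows from It\^o's formula and Morera's theorem. The jump matrix turns out to be anti-diagonal.
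\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivations}
In a convex wedge, the stationary distribution of an obliquely reflected Brownian motion can be computed by the analytic method of Fayolle, Iasnogorodski and Malyshev \cite{FIM}, see \cite{BaFa,FrRa}. One applies It\^o's formula to an exponential function, restricts the resulting equation to the zeros of a quadratic kernel, and deduces a boundary value problem (BVP) for the Laplace transforms of the boundary measures. In a non-convex wedge this scheme breaks down, because an exponential is bounded only when its exponent is purely imaginary, and the only such zero of the kernel is the origin.

Fayolle, Franceschi and Raschel \cite{FFR22} overcame this obstacle by cutting the three-quarter plane along its diagonal, as had been done for lattice walks in \cite{RaTr}. Their main result \cite[Thm.~4.4]{FFR22} is a vector BVP for the two boundary transforms. It is reached in three stages. First, an exponential is multiplied by a piecewise linear cutoff whose width tends to zero. The limit contains two new unknown functions, the transforms of the stationary density and of its normal derivative on the diagonal, as well as the values of the boundary densities at the vertex. This is delicate, since the explicit density \cite[(1.1)]{FFR22} is already unbounded near the vertex. Second, the four unknown functions are continued meromorphically, for which \cite{FFR22} refers to an iterative algorithm of \cite{FIM}. Third, the two new unknowns are eliminated.

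In the sequel \cite{FFR23}, the same authors collect the diagonal terms into a single function, obtain a scalar relation between the boundary transforms (our \eqref{eq:scalar}), and solve the problem by contour integrals. This is the closest earlier work, and the most direct route known to us. It replaces the third stage, but still takes its functional equations on the two halves from \cite{FFR22}, and completes them by a separate continuation procedure; see the proof of \cite[Thm.~4.1]{FFR23}. For lattice walks, the idea of cutting the cone into convex pieces and gluing the resulting functions on the kernel curve was developed by Elvey Price \cite{EP}.

\begin{quote}
\textit{The purpose of this note is to prove the theorem of \cite{FFR22} directly from It\^o's formula, for the same range of parameters and without any information on the regularity of the stationary distribution.}
\end{quote}

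We keep the diagonal splitting of \cite{FFR22} and the single auxiliary function of \cite{FFR23}. Three observations shorten the argument. The main one is that the cutoff need not shrink. Only the holomorphy of the auxiliary function matters, and for a fixed smooth cutoff this is evident. Next, one identity, \eqref{eq:sign}, settles every question about the branches of the kernel, so that the continuation takes one step and no hyperbola has to be studied. Finally, the matrix of \cite{FFR22} is anti-diagonal, and the vector BVP consists of the scalar relation and its complex conjugate.

\subsection{Main results}
No result of \cite{FFR22,FFR23} is used in the proof, which is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:model}: the model and the basic adjoint relationship.
\item Section~\ref{sec:func}: two functional equations on the kernel curve (Proposition~\ref{prop:func}).
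\item Section~\ref{sec:general}: continuation of the transforms to a cut plane, with at most one pole each (Theorem~\ref{thm:cont}), and the vector BVP (Theorem~\ref{thm:BVP}).
\end{itemize}

\section{Reflected Brownian motion in the three-quarter plane}
\label{sec:model}

\subsection{The process}
A linear map sends any wedge of angle in $(\pi,2\pi)$ onto
\[
S=\{z\in\Rr^2: z_1\geq0\text{ or }z_2\geq0\}.
\]
Fix a positive definite matrix
$\Sigma=\bigl(\begin{smallmatrix}\sigma_1&\rho\\ \rho&\sigma_2\end{smallmatrix}\bigr)$,
a drift $\mu=(\mu_1,\mu_2)$ and reflection vectors $R_1=(r_1,1)$, $R_2=(1,r_2)$, subject to the recurrence conditions of \cite{FFR22}:
\begin{equation}\label{eq:rec}
\mu_1<0,\qquad \mu_2<0,\qquad \mu_1-r_1\mu_2>0,\qquad \mu_2-r_2\mu_1>0.
\end{equation}
These force $r_1,r_2>0$. The reflected Brownian motion is a continuous adapted process with values in $S$ such that
\[
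Z_t=Z_0+W_t+\mu t+R_1L^1_t+R_2L^2_t .
\]
Here $W$ is a Brownian motion of the underlying filtration, with covariance $\Sigma$. The processes $L^1,L^2$ are continuous, adapted and nondecreasing, start from $0$, and increase only when $Z$ lies on $(-\infty,0]\times\{0\}$ and $\{0\}\times(-\infty,0]$ respectively.

As in \cite{FFR22}, the existence of the process and of its stationary distribution $\Pi$ is a standing assumption. We start from $\Pi$, so that every $Z_t$ has law $\Pi$. The boundary measures, carried by $(-\infty,0]$, are
\[
\nu_i(\cdot)=\mathbb E\int_0^1\mathbf 1_{\{Z^i_s\in\,\cdot\,\}}\,\dd L^i_s,\qquad i=1,2.
\]

\subsection{Basic adjoint relationship}
Let
$\mathcal G=\frac12(\sigma_1\partial_1^2+2\rho\,\partial_1\partial_2+\sigma_2\partial_2^2)+\mu\cdot\nabla$.
We need the classical relationship (see \cite{HaWi} for the orthant) only for smooth bounded functions.

\begin{prop}\label{prop:BAR}
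The measures $\nu_1$ and $\nu_2$ are finite. If $f\in\mathcal C^2(\Rr^2,\Cc)$ is bounded on $S$ together with its derivatives of orders one and two, then
\begin{equation}\label{eq:BAR}
\int_S\mathcal Gf\,\dd\Pi+\int R_1\cdot\nabla f(t,0)\,\nu_1(\dd t)+\int R_2\cdot\nabla f(0,t)\,\nu_2(\dd t)=0.
\end{equation}
\end{prop}

\begin{proof}
Put $T_t=Z^1_t+Z^2_t$. Then $T_1-T_0=M+(1+r_1)L^1_1+(1+r_2)L^2_1$, with $M$ Gaussian. If $\tau_N$ is the truncation to $[-N,N]$, the variable $\tau_N(T_1)-\tau_N(T_0)$ has mean zero and is at least $-|M|$. Fatou's lemma gives $\mathbb E(T_1-T_0)\leq0$, so $L^1_1$ and $L^2_1$ are integrable. Now take expectations in It\^o's formula
\[
f(Z_1)-f(Z_0)=\int_0^1\nabla f(Z_s)\cdot\dd W_s+\int_0^1\mathcal Gf(Z_s)\,\dd s+\sum_{i=1}^2\int_0^1R_i\cdot\nabla f(Z_s)\,\dd L^i_s .
\]
The left-hand side and the stochastic integral have mean zero, and \eqref{eq:BAR} follows.
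\end{proof}

\section{The functional equations}
\label{sec:func}

The Laplace transforms
\[
\lambda_1(x)=\int e^{xt}\,\nu_1(\dd t),\qquad \lambda_2(y)=\int e^{yt}\,\nu_2(\dd t)
\]
are bounded and continuous on the closed right half-plane, and holomorphic inside it. Introduce the kernel and the reflection polynomials
\begin{gather*}
K(x,y)=\tfrac12(\sigma_1x^2+2\rho xy+\sigma_2y^2)+\mu_1x+\mu_2y,\\
k_1(x,y)=r_1x+y,\qquad k_2(x,y)=x+r_2y.
\end{gather*}
We write $K_x,K_y$ for the partial derivatives of $K$, and $\theta=\frac12(\sigma_1+\sigma_2-2\rho)>0$.

\begin{prop}\label{prop:func}
There is a function $H$, continuous on $\{(x,y)\in\Cc^2:\Re(x+y)\leq0\}$ and holomorphic in its interior, such that at every zero of $K$ in this set
\begin{alignat}{2}
k_1(x,y)\lambda_1(x)&=-H(x,y)&\qquad&\text{if }\Re x\geq0,\label{eq:f1}\\
k_2(x,y)\lambda_2(y)&=H(x,y)&&\text{if }\Re y\geq0.\label{eq:f2}
\end{alignat}
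\end{prop}

\begin{proof}
Fix a smooth function $\chi$ on $\Rr$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For $\Re(x+y)\leq0$, put $g(z)=e^{xz_1+yz_2}$. Since $\max(z_1,z_2)\geq0$ on $S$, we have for $z\in S$
\begin{equation}\label{eq:bound}
|g(z)|\leq
\begin{cases}
e^{-(z_2-z_1)\Re x}&\text{if }z_1\leq z_2,\\
e^{-(z_1-z_2)\Re y}&\text{if }z_2\leq z_1.
\end{cases}
\end{equation}
Define
\begin{align*}
H(x,y)={}&\int_S\bigl[(K_y-K_x)\chi'(z_2-z_1)+\theta\chi''(z_2-z_1)\bigr]g(z)\,\Pi(\dd z)\\
&+\int\bigl[k_2\,\chi(t)+(r_2-1)\chi'(t)\bigr]g(0,t)\,\nu_2(\dd t).
\end{align*}
Both integrals involve only the half-strip $S\cap\{0\leq z_1-z_2\leq1\}$, on which $|g|\leq e^{|y|}$. The integrands are entire in $(x,y)$ and the measures are finite, so $H$ has the stated regularity.

Now let $K(x,y)=0$, that is, $\mathcal Gg=0$, and put $f(z)=\chi(z_2-z_1)g(z)$. By Leibniz's rule, the two integrands above are $\mathcal Gf(z)$ and $R_2\cdot\nabla f(0,t)$. Moreover, $\nabla f(t,0)=\nabla g(t,0)$ for $t\leq0$, and $R_i\cdot\nabla g=k_ig$.

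If $\Re x\geq0$, then $f$ and its derivatives are bounded on $S$ by \eqref{eq:bound}, and \eqref{eq:BAR} reads $H+k_1\lambda_1=0$. If $\Re y\geq0$, then $g-f$ and its derivatives are bounded on $S$, and \eqref{eq:BAR} applied to $g-f$ reads $-H+k_2\lambda_2=0$.
\end{proof}

\section{The boundary value problem in the general case}
\label{sec:general}

\subsection{The roots of the kernel}
Let $(x,y)=a+ib$ be a zero of $K$, with $a,b\in\Rr^2$. The equation $\Re K=0$ says that $\mu\cdot a=\frac12(b\cdot\Sigma b-a\cdot\Sigma a)$. Since $\Re\nabla K=\Sigma a+\mu$, we get
\begin{equation}\label{eq:sign}
\Re x\;\Re K_x+\Re y\;\Re K_y=\tfrac12(a\cdot\Sigma a+b\cdot\Sigma b)\geq0,
\end{equation}
with equality only at the origin. (For $\Re(x+y)=0$, the equation $\Re K=0$ is exploited in a similar way in \cite[Lem.~4.1]{FFR22}.)

We now name the roots. Each discriminant below has the form $\det\Sigma\,(w-w_1)(w_2-w)$ with $w_1<w_2$. It belongs to $(-\infty,0]$ exactly when $w$ is on one of the \emph{cuts} $(-\infty,w_1]$ and $[w_2,\infty)$. Off the cuts, it has a holomorphic square root with positive real part. Recall also that the derivative of a quadratic polynomial takes at its two roots the two square roots of the discriminant.

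The discriminant of $K(x,\cdot)$ is $(\rho x+\mu_2)^2-\sigma_2(\sigma_1x^2+2\mu_1x)$, with zeros $x_1<0<x_2$. For $x$ off the cuts, let $Y(x)$ be the root with the smaller real part. The function $Y$ is holomorphic, and at any zero $(x,y)$ of $K$,
\begin{equation}\label{eq:branch}
\Re K_y<0\quad\Longleftrightarrow\quad x\text{ is off the cuts and }y=Y(x).
\end{equation}
Exchanging the coordinates defines $y_1<0<y_2$ and the root $X(y)$, characterized by $\Re K_x<0$.

The BVP is stated in terms of the two kernels
\[
U(p,q)=K(-p,p+q),\qquad V(p,q)=K(p+q,-p)=U(-p-q,q).
\]
As polynomials in $p$, both have leading coefficient $\theta$ and discriminant
\[
-\det\Sigma\;q^2+2\bigl[\mu_1(\rho-\sigma_2)+\mu_2(\rho-\sigma_1)\bigr]q+(\mu_1-\mu_2)^2 .
\]
Its zeros satisfy $q_1\leq0<q_2$. (If $\mu_1=\mu_2$, the coefficient of $q$ is $-4\theta\mu_1>0$, and $q_1=0$.) For $q$ off the cuts, let $P^u_1(q)$ and $P^v_1(q)$ be the roots of $U$ and $V$ with the smaller real part. The other root of $U$ is then $-q-P^v_1(q)$.

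For $q\leq q_1$, the same symbols denote the limits from the lower half-plane. The limits from above are their conjugates. As the two roots of $U$ are conjugate on the cut,
\begin{equation}\label{eq:sum}
P^u_1(q)+\overline{P^v_1(q)}+q=0,\qquad q\leq q_1 .
\end{equation}

\begin{lem}\label{lem:roots}\mbox{}
\begin{enumerate}
\item[(i)] If $\Re x=0$, then $\Re Y(x)\leq0$.
\item[(ii)] If $q$ is off the cuts, then $-P^u_1(q)\notin(-\infty,x_1]$.
\item[(iii)] If $q\leq q_1$, the point $(x,y)=\bigl(-P^u_1(q),-\overline{P^v_1(q)}\bigr)$ satisfies $x+y=q$. Both of its coordinates are off their cuts, and $y=Y(x)$, $x=X(y)$.
\end{enumerate}
Statements \textup{(i)} and \textup{(ii)} have symmetric versions for $X$ and $P^v_1$.
\end{lem}

\begin{proof}
(i) At $(x,Y(x))$, we have $\Re K_y<0$, while \eqref{eq:sign} gives $\Re Y(x)\,\Re K_y\geq0$.

(ii) At the zero $(x,y)=(-P^u_1,P^u_1+q)$ of $K$, the number $K_y-K_x=\partial_pU$ has negative real part. If $x\leq x_1<0$, then $\Re K_y=0$, hence $\Re K_x>0$, which contradicts \eqref{eq:sign}.

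(iii) By \eqref{eq:sum}, the point is again $(-P^u_1,P^u_1+q)$. This time $K_y-K_x$ is purely imaginary, so $K_x$ and $K_y$ have the same real part $c$. By \eqref{eq:sign}, either $cq>0$, or $(x,y)=(0,0)$ and $c=\mu_1$. In both cases $c<0$, and we conclude by \eqref{eq:branch} and its analogue for $X$.
\end{proof}

\subsection{Meromorphic continuation}

\begin{thm}\label{thm:cont}
The transforms $\lambda_1$ and $\lambda_2$ extend meromorphically to $\Cc\setminus(-\infty,x_1]$ and $\Cc\setminus(-\infty,y_1]$ respectively. Each has at most one pole, which is real and negative. When $\Re(x+y)\leq0$, the extensions satisfy
\begin{equation}\label{eq:ext}
k_1\lambda_1(x)=-H(x,y)\ \text{ if }y=Y(x),\qquad
k_2\lambda_2(y)=H(x,y)\ \text{ if }x=X(y),
\end{equation}
the products being defined by continuity at a pole.
\end{thm}

\begin{proof}
Let $\Omega=\Cc\setminus\bigl((-\infty,x_1]\cup[x_2,\infty)\bigr)$. For $x\in\Omega$ and $y=Y(x)$, set
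\[
\Phi(x)=
\begin{cases}
k_1(x,y)\lambda_1(x)&\text{if }\Re x\geq0,\\
-H(x,y)&\text{if }\Re(x+y)\leq0,\\
-k_2(x,y)\lambda_2(y)&\text{if }\Re x\leq0\leq\Re y.
\end{cases}
\]
The three conditions define relatively closed sets which cover $\Omega$. By Proposition~\ref{prop:func}, the second formula agrees with each of the other two wherever both apply. A point common to the first and third sets lies in the second, by Lemma~\ref{lem:roots}(i). So $\Phi$ is well defined and continuous. If $\Re x\neq0$, one of the three conditions holds with strict inequalities, and $\Phi$ is holomorphic near $x$. By Morera's theorem, $\Phi$ is holomorphic on all of $\Omega$.

A zero of $k_1(x,Y(x))$ solves $K(x,-r_1x)=0$, so it is one of the two real numbers
\begin{equation}\label{eq:pole}
0\qquad\text{and}\qquad x^*=-\frac{2(\mu_1-r_1\mu_2)}{\sigma_1-2\rho r_1+\sigma_2r_1^2}<0 .
\end{equation}
Hence $\Phi(x)/k_1(x,Y(x))$ is meromorphic on $\Omega$, and equals $\lambda_1(x)$ when $\Re x>0$. Since $\lambda_1$ is holomorphic and bounded in the right half-plane, the cut $[x_2,\infty)$ disappears and $0$ is not a pole. For $\lambda_2$, exchange the coordinates and replace $H$ by $-H$; this leaves the statement of Proposition~\ref{prop:func} unchanged.
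\end{proof}

\subsection{The vector Hilbert boundary value problem}
We adopt the notation of \cite{FFR22}. In the variable $p$, the transforms are $\ell_i(p)=\lambda_i(-p)$, and the unknown vector is
\[
L(q)=\begin{pmatrix}\ell_1(P^u_1(q))\\ \ell_2(P^v_1(q))\end{pmatrix}.
\]
By Lemma~\ref{lem:roots}(ii) and Theorem~\ref{thm:cont}, it is meromorphic off the cuts of the $q$-plane. Let $L^+$ and $L^-$ be its limits on the left cut from below and from above. With $\kappa=\frac12(\sigma_2-\sigma_1)q+\mu_2-\mu_1$, put
\begin{alignat*}{2}
\alpha&=\theta\bigl(P^u_1(q)+q/2\bigr)+\kappa,&\qquad \gamma&=(1-r_1)P^u_1(q)+q,\\
\beta&=\theta\bigl(P^v_1(q)+q/2\bigr)-\kappa,& \delta&=(1-r_2)P^v_1(q)+q,
\end{alignat*}
and $\Delta=-(\alpha+\beta)$. The matrix of \cite{FFR22} is
\begin{equation}\label{eq:G}
G(q)=\frac1{\overline\Delta}
\begin{pmatrix}
-\dfrac{\bar\gamma(\alpha+\bar\beta)}{\gamma}&\dfrac{\bar\delta(\bar\alpha-\alpha)}{\gamma}\\[3mm]
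\dfrac{\bar\gamma(\bar\beta-\beta)}{\delta}&-\dfrac{\bar\delta(\beta+\bar\alpha)}{\delta}
\end{pmatrix}.
\end{equation}
Since $\Delta(q_1)=0$, identities involving $G$ are to be read at the endpoint $q_1$ as identities between limits.

\begin{thm}[{Theorem~4.4 of \cite{FFR22}}]\label{thm:BVP}
For all $q\in(-\infty,q_1]$,
\[
L^+(q)=G(q)L^-(q).
\]
\end{thm}

\begin{proof}
Let $q<q_1$ and take $(x,y)$ as in Lemma~\ref{lem:roots}(iii). Then $\gamma=k_1(x,y)$ and $\bar\delta=k_2(x,y)$. Neither $x$ nor $y$ is real. So they are not poles, $\gamma\delta\neq0$ by \eqref{eq:pole} and its analogue for $k_2$, and
\[
L^+(q)=\begin{pmatrix}\lambda_1(x)\\ \lambda_2(\bar y)\end{pmatrix},\qquad
L^-(q)=\begin{pmatrix}\lambda_1(\bar x)\\ \lambda_2(y)\end{pmatrix}.
\]
By \eqref{eq:sum}, $\alpha+\bar\beta=0$. Therefore $\Delta=\bar\alpha-\alpha=\bar\beta-\beta=-\overline\Delta\neq0$, and \eqref{eq:G} reduces to
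\begin{equation}\label{eq:anti}
G(q)=\begin{pmatrix}0&-\bar\delta/\gamma\\ -\bar\gamma/\delta&0\end{pmatrix}.
\end{equation}
By Lemma~\ref{lem:roots}(iii), both equations \eqref{eq:ext} hold at $(x,y)$. Their sum is
\begin{equation}\label{eq:scalar}
k_1(x,y)\lambda_1(x)+k_2(x,y)\lambda_2(y)=0,
\end{equation}
which is the first row of $L^+=GL^-$. The second row is the complex conjugate of \eqref{eq:scalar}, because each $\lambda_i$ is real on $(0,\infty)$ and hence commutes with conjugation.

Finally, $x,y,\bar x,\bar y$ are analytic functions of $s=\sqrt{q_1-q}$ near $s=0$, and their values at $s=0$ are off the cuts by Lemma~\ref{lem:roots}(iii). Both sides of the identity are thus meromorphic in $s$ at $0$, and they have the same limit at $q_1$ (infinite in the case of a pole).
\end{proof}

\subsection{Concluding remarks}
The following comments are not needed for the proof.
\begin{itemize}
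\item The pair $(\lambda_1,\lambda_2)$ determines $\Pi$, as observed in \cite[Prop.~3.1]{FFR23}. For purely imaginary $(x,y)\neq(0,0)$ we have $\Re K<0$, and \eqref{eq:BAR} gives
\[
\int_Se^{xz_1+yz_2}\,\Pi(\dd z)=-\frac{k_1(x,y)\lambda_1(x)+k_2(x,y)\lambda_2(y)}{K(x,y)}.
\]
\item Formula \eqref{eq:anti} shows that the vector problem of \cite{FFR22} is the scalar relation \eqref{eq:scalar} of \cite{FFR23}, written on the two edges of the cut. For the solution of the scalar problem by contour integrals, we refer to \cite[Thm.~4.3]{FFR23}.
\item After Section~\ref{sec:model}, the process plays no role. Theorems~\ref{thm:cont} and~\ref{thm:BVP} hold for any finite measures $\Pi$ on $S$ and $\nu_1,\nu_2$ on $(-\infty,0]$ that satisfy \eqref{eq:BAR}.
\end{itemize}

\end{document}
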